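\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}

\title[Cusped hyperbolic $4$-manifolds with prescribed signature]{A short construction of cusped hyperbolic $4$-manifolds with prescribed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kolpakov, Riolo and Tschantz that all integers occur as signatures of cusped hyperbolic $4$--manifolds. We glue ideal $24$--cells by three rules, each given by a signed permutation of the coordinates. This realises every pair $(\chi,\sigma)$ of Euler characteristic and signature with $\chi\geq 1$ and $|\sigma|\leq\chi$.
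\end{abstract}

\maketitle

\section{Introduction}

When Martelli wrote his survey \cite{M}, no hyperbolic $4$--manifold with non-zero signature was known. The first examples are due to Kolpakov, Riolo and Tschantz \cite{KRT}, and this note gives a simpler proof of their result:

\begin{thm}[Kolpakov--Riolo--Tschantz]\label{thm:spectrum}
For each $n\in\Z$, some cusped hyperbolic $4$--manifold has signature $n$.
\end{thm}

Here a \emph{cusped} hyperbolic manifold is one that is connected, oriented, complete, non-compact and of finite volume.

The precise form of their result \cite[Theorem 1.2]{KRT} also controls the Euler characteristic: it realises $(\chi,\sigma)=(mn,\pm n)$ for all positive integers $m,n$ with $m$ odd. We prove the following statement, which contains both this and Theorem \ref{thm:spectrum}.

\begin{thm}\label{thm:main}
Let $k\geq1$ and $n$ be integers with $|n|\leq k$. Then there is a cusped hyperbolic $4$--manifold $M$ with $\chi(M)=k$ and $\sigma(M)=n$.
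\end{thm}

\subsection{Consequences and questions}

In \cite{KRT} the ratio $\sigma(M)/\chi(M)$ is called the \emph{slope} of $M$, and the slopes $1/m$ with $m$ odd are obtained. Applying Theorem \ref{thm:main} to the multiples of a pair $(k,n)$ gives more.

\begin{cor}
Each rational number in $[-1,1]$ is the slope of infinitely many cusped hyperbolic $4$--manifolds.
\end{cor}

The geography problem of \cite{KRT} asks which pairs $(\chi,\sigma)$ occur. Since $\chi$ is always positive, Theorem \ref{thm:main} lists all of them unless the following question, which we leave open, has a positive answer.

\begin{quest}
Is there a cusped hyperbolic $4$--manifold with $|\sigma|>\chi$?
\end{quest}

\subsection{On the proof}

We keep the overall strategy of \cite{KRT}. By the work of Long and Reid \cite{LR} and Ouyang \cite{O}, the signature is a sum of contributions from the cusps, and a ``quarter-twist'' cusp contributes $\pm1$. One therefore tries to glue ideal $24$--cells so as to create such cusps.

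The proof in \cite{KRT}, which is the only earlier one we know, starts from a side pairing found by a computer search. To check it one follows $24$ ridge cycles, assembles three cusp sections from $24$ cubes, writes generators of a cusp group as words in twelve matrices, and tests two homomorphisms to $\Z$ on the $24$ relations. Two successive cyclic coverings then give the required manifolds.

Here $M$ is built directly from $k$ copies of the $24$--cell. Sixteen facets of each copy are paired by a single symmetry of order four, so that their ridge cycles are just its orbits. The copies are then joined in a circle. Four facets of each copy remain, and we pair them in one of two ways: one creates a quarter-twist cusp and the other does not. The choice is made independently in each copy, and the signature counts the choices of the first kind. The other cusps need not be identified, because a reflection and a colouring argument show that they contribute nothing. No presentations, coverings or computer calculations are involved.

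Several ingredients come from earlier constructions. Kolpakov and Martelli \cite{KM} use the three-colouring of the $24$--cell, and glue four copies along two of the colours to get a block with geodesic boundary. The $3$--manifold $Y$ below is their octahedral manifold, whose isometries they describe, and the quarter-turn is among their possible cusp monodromies. Slavich \cite{S} pairs two colours of a single $24$--cell by symmetries, obtaining a non-orientable block. Closing up a geodesic boundary component by a free involution is a standard device; see for instance \cite{RS}.

\subsection{Structure of the paper}

Section \ref{sec:preliminaries} recalls the signature formula and the $24$--cell. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Signature and cusps}

A cusped hyperbolic $4$--manifold $M$ is the interior of a compact manifold, and $\sigma(M)$ is the signature of the intersection form of the latter. The boundary components are the \emph{cusp sections}. They are closed flat $3$--manifolds, and we give them the boundary orientation.

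We write $\eta(S)$ for the Atiyah--Patodi--Singer invariant \cite{APS} of a closed oriented Riemannian $3$--manifold $S$. It is invariant under orientation-preserving isometries, is additive under disjoint union, and changes sign with the orientation.

\begin{thm}[Long--Reid \cite{LR}]\label{thm:LR}
If $S_1,\dots,S_c$ are the cusp sections of a cusped hyperbolic $4$--manifold $M$, then $\sigma(M)=-\eta(S_1)-\dots-\eta(S_c)$.
\end{thm}

The formula is obtained in the proof of \cite[Theorem 1.3]{LR}. That proof is written for one cusp, but the number of cusps plays no role in it.

The closed orientable flat $3$--manifolds fall into six types $F_1,\dots,F_6$, with respective holonomy groups
\[
1,\quad \Z/2,\quad \Z/3,\quad \Z/4,\quad \Z/6,\quad \Z/2\times\Z/2;
\]
see \cite[Theorem 3.5.5]{W}. The type $F_4$ is the quarter-twist manifold.

\begin{thm}[Ouyang \cite{O}]\label{thm:O}
For all flat metrics, $\eta(F_1)=\eta(F_2)=\eta(F_6)=0$ and $\eta(F_4)=\pm1$.
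\end{thm}

Call a Euclidean cube \emph{coloured} if its three pairs of opposite faces are labelled red, white and black.

\begin{lemma}\label{lem:cubes}
Let $S$ be a closed oriented flat $3$--manifold obtained by pairing the faces of coloured cubes. If each pairing is the restriction of a colour-preserving isometry between cubes, then $\eta(S)=0$.
\end{lemma}

\begin{proof}
In each cube, each colour determines the parallel line field normal to the faces of that colour. By hypothesis these fields match across the paired faces. Hence the holonomy group preserves each of three orthogonal lines, and its elements have order at most two. So $S$ has type $F_1$, $F_2$ or $F_6$.
\end{proof}

\subsection{The $24$--cell}

The following standard facts can be found in \cite[Section 1]{KM}. The polytope
\[
\bigl\{x\in\R^4 : |x_i|\leq1 \text{ for all } i,\quad |x_1|+|x_2|+|x_3|+|x_4|\leq2\bigr\}
\]
has the $24$ vertices $\pm e_i\pm e_j$, $i<j$. Regard the ball of radius $\sqrt2$ as the Klein model of $\Hyp^4$. With its vertices removed, the polytope becomes the ideal right-angled $24$--cell $C$.

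Colour the eight facets $x_i=\pm1$ \emph{red}. Colour a facet $\pm x_1\pm x_2\pm x_3\pm x_4=2$ \emph{white} or \emph{black} according as the number of minus signs is even or odd. Distinct facets of the same colour are disjoint in $\Hyp^4$. Every signed permutation of the coordinates is an isometry of $C$. It preserves the red class, and it exchanges white and black exactly when it changes an odd number of signs.

Fix small horospheres at the vertices, forming a family invariant under the symmetries of $C$. The one at $v$ meets $C$ in a cube $Q_v$, and the colours of the facets make $Q_v$ a coloured cube.

Finally, $C$ has volume $4\pi^2/3$, and the Gauss--Bonnet formula reads $\mathrm{Vol}(M)=\frac{4\pi^2}{3}\chi(M)$; see \cite{RT}. Thus a hyperbolic manifold made of $k$ copies of $C$ has $\chi=k$.

\section{Proofs}\label{sec:proof}

\subsection{The proof}

The manifolds we need are provided by the following statement.

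\begin{thm}\label{thm:construction}
Let $k\geq 1$ and $0\leq n\leq k$. There is a cusped hyperbolic $4$--manifold $M$, made of $k$ copies of $C$, such that $n$ of its cusp sections are copies of the same oriented flat manifold of type $F_4$, and the $\eta$--invariants of the remaining ones add up to zero.
\end{thm}

Such a manifold has $\chi(M)=k$, and $\sigma(M)=\pm n$ by Theorems \ref{thm:LR} and \ref{thm:O}. Its two orientations give the two signs, and Theorem \ref{thm:main} follows. It remains to prove Theorem \ref{thm:construction}.

\subsection{The construction}

Consider the following symmetries of $C$:
\begin{align*}
s(x)&=(-x_2,\,x_1,\,x_4,\,x_3), & a(x)&=(x_1,\,x_2,\,-x_3,\,-x_4),\\
t(x)&=(x_1,\,x_2,\,-x_4,\,-x_3), & b(x)&=(x_1,\,-x_2,\,x_3,\,-x_4).
\end{align*}
The map $s$ has order four and exchanges white and black, whereas $t,a,b$ are involutions preserving the colours. The maps $s$ and $t$ commute and reverse the orientation, while $a$ and $b$ preserve it. Each of $s^2$, $a$, $b$ is diagonal and changes exactly two signs, so it moves every white or black facet to a different facet of the same colour. Such facets being disjoint, we get:
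\begin{equation}\label{eq:free}
\text{$s^2$, $a$ and $b$ fix no point of a white or black facet.}
\end{equation}

Take copies $C_i$ of $C$ indexed by $i\in\Z/k$. Put $u_i=b$ for $n$ values of $i$, and $u_i=a$ for the others. Let $M$ be the result of the following gluings, performed for every $i$.
\begin{itemize}
\item[(A)] Glue each white facet $F$ of $C_i$ to the black facet $s(F)$ of $C_i$ by $s$.
\item[(B)] Glue the facets $x_3=1$ and $x_4=1$ of $C_i$ to the facets $x_4=-1$ and $x_3=-1$ of $C_{i+1}$ by $t$.
\item[(C)] Glue the facets $x_1=\pm1$ of $C_i$ to the facets $x_2=\pm1$ of $C_i$ by $s\circ u_i$.
\end{itemize}

\begin{lemma}\label{lem:manifold}
The space $M$ is a cusped hyperbolic $4$--manifold, oriented so that every $C_i$ has the orientation of $C$.
\end{lemma}

\begin{proof}
We perform the gluings in order.

\smallskip
(A) Let $X$ be the result of applying (A) to one copy of $C$. A point $p$ lying in a white facet and in no black one is identified only with $s(p)$, and near it $X$ is the double of $C$ along that facet. A point $p$ lying in both a white and a black facet is identified with its whole $s$--orbit, which has four points by \eqref{eq:free}. Near each of them $C$ is a right-angled wedge, cut in half by an orthogonal wall if $p$ also lies in a red facet. The four wedges are glued cyclically with return map $s^4=\mathrm{id}$, so they form a ball or a half-ball. Thus $X$ is a hyperbolic manifold with totally geodesic boundary, made of the red facets.

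The three orbits of $s$ on the red facets split the boundary as $\partial X=Y\sqcup Y^+\sqcup Y^-$. Here $Y$ consists of the four facets $x_1=\pm1$, $x_2=\pm1$, while $Y^+$ consists of $x_3=1$, $x_4=1$, and $Y^-$ of $x_3=-1$, $x_4=-1$.

\smallskip
(B) Since $t$ preserves the colours and commutes with $s$, it induces an isometry of $X$, which exchanges $Y^+$ and $Y^-$. So (B) joins $k$ copies of $X$ in a circle by isometries between boundary components. The result is a connected hyperbolic manifold $N$, whose geodesic boundary consists of $k$ copies of $Y$.

\smallskip
(C) Let $O$ be the facet $x_1=1$, and write $(p,j)$ for the point $s^j(p)$, where $p\in O$ and $j\in\Z/4$. As $s$ exchanges white and black, $Y$ is the quotient of $O\times\Z/4$ by
\begin{align*}
(p,0)\sim(p,1),\quad (p,2)\sim(p,3)&\qquad\text{if $p$ lies in a white facet,}\\
(p,1)\sim(p,2),\quad (p,3)\sim(p,0)&\qquad\text{if $p$ lies in a black facet.}
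\end{align*}
Let $u\in\{a,b\}$. Then $u$ preserves $O$ and the colours, and $j\mapsto1-j$ preserves each of the two pairings of $\Z/4$ above. Hence
\[
\iota_u(p,j)=(u(p),\,1-j)
\]
is an isometric involution of $Y$. If it fixed the class of $(p,j)$, then $u(p)=p$ and, since $1-j\neq j$, the point $p$ would lie in a white or black facet. This is excluded by \eqref{eq:free}, so $\iota_u$ acts freely.

On the facets $x_1=\pm1$, that is for $j=0,2$, the involution is given by $s^{1-j}us^{-j}=su$, because $u$ commutes with $s^2$. So (C) glues each boundary component of $N$ to itself by a free isometric involution, and $M$ is a hyperbolic manifold without boundary.

\smallskip
The gluing maps $s$, $t$, $su_i$ are orientation-reversing symmetries of $C$, so the orientations of the $C_i$ fit together. The gluings also match the faces of the cubes $Q_v$, which therefore form closed horospherical sections of the ends. Hence $M$ is complete. It is non-compact and of finite volume because $C$ is.
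\end{proof}

\subsection{The cusps}

The maps $s,t,a,b$ preserve the function $x_1^2+x_2^2$. Its value at the vertices belonging to a given cusp of $M$ is therefore constant, equal to $0$, $1$ or $2$. We call it the \emph{level} of the cusp.

\smallskip
\emph{Level $0$.} The vertices $\pm e_3\pm e_4$ do not belong to the facets glued in (C), so the sections of level $0$ are already closed manifolds in $N$. Sending each $C_i$ to $C_{-i}$ by $t$ respects (A) and (B), and so defines an orientation-reversing isometry of $N$. It preserves the union of the sections of level $0$. Their $\eta$--invariants therefore add up to zero.

\smallskip
\emph{Level $1$.} At these vertices $x_1^2-x_2^2=\pm1$. This sign is reversed by $s$ and preserved by $t,a,b$. Exchange white and black on the cubes $Q_v$ where the sign is negative. Then $s,t,a,b$, and hence all the gluing maps, preserve the new colouring of the cubes of level $1$. By Lemma \ref{lem:cubes}, every section of level $1$ has $\eta=0$.

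\smallskip
\emph{Level $2$.} The vertices $\pm e_1\pm e_2$ form one $s$--orbit and do not belong to the facets glued in (B). So each $C_i$ gives exactly one cusp of level $2$. Its section is made of four cubes glued by $s$ and $su_i$. As an oriented flat manifold it depends only on $u_i$, and we call it $S_a$ or $S_b$ accordingly.

For $S_a$, note that the sign $x_1x_2=\pm1$ is reversed by $s$ and preserved by $a$. Exchanging white and black on the two cubes where it is negative, we get $\eta(S_a)=0$ from Lemma \ref{lem:cubes} as before.

For $S_b$, the map in (C) is
\[
sb(x)=(x_2,\,x_1,\,-x_4,\,x_3).
\]
It fixes the vertex $v=e_1+e_2$ and glues the two red faces of $Q_v$, lying in $x_1=1$ and $x_2=1$, to each other. On $Q_v$ it is the reflection $x_1\leftrightarrow x_2$ exchanging these opposite faces, composed with the quarter-turn $(x_3,x_4)\mapsto(-x_4,x_3)$ about the segment joining their centres. That segment thus closes up to a loop whose holonomy has order four, and $S_b$ has type $F_4$.

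\smallskip
So $M$ has $n$ cusps with section $S_b$, and the $\eta$--invariants of all its other cusp sections add up to zero. This proves Theorem \ref{thm:construction}. \qed

\end{document}
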